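\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,cite}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Perm}{Perm}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Factorization Theorem\\[2mm]
for Odd Diagram Classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4mm

\noindent{A{\scriptsize BSTRACT}.}
The permutations sharing a given odd diagram form an odd diagram class.
Fan and Guo proved that the Poincar\'e polynomial of such a class is a product
of polynomials $1+t+\cdots+t^m$, which settled a conjecture of Brenti,
Carnevale and Tenner. In this paper, we derive the factorization directly from
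the definition of an odd diagram, with no use of the Bruhat order. Each factor
comes from an action of a symmetric group, and can be read off from any member
of the class. As an application, we show that odd diagram classes have
Kazhdan--Lusztig polynomial $1$, as conjectured by Fan and Guo.

\section{Introduction}

Let $S_n$ be the group of permutations $w=w(1)w(2)\cdots w(n)$ of
$\{1,2,\ldots,n\}$, and let $\ell(w)$ be the length of $w$, that is, its number
of inversions. An inversion is odd if its two positions have opposite parity.
Odd inversions go back to Klopsch and Voll \cite{KV}. Brenti and Carnevale
\cite{BC} recorded them in the odd diagram
\[
D_o(w)=\{(i,j)\colon w(i)>j,\ i<w^{-1}(j),\ i\not\equiv w^{-1}(j)\pmod 2\}.
\]
The odd diagram classes are the nonempty sets of the form
\[
\Perm(D)=\{w\in S_n\colon D_o(w)=D\}.
\]
Their study was begun by Brenti, Carnevale and Tenner \cite{BCT}.

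\begin{theo}[\mdseries{Brenti--Carnevale--Tenner \cite[Theorem B]{BCT}}]
\label{interval}
For every odd diagram $D$, the set $\Perm(D)$ is a Bruhat interval $[u,v]$.
\end{theo}

The rank generating function of this interval is called the Poincar\'e
polynomial of the class. It can be written without reference to the order as
\[
P_D(t)=t^{-\ell_0}\sum_{w\in\Perm(D)}t^{\ell(w)},
\]
where $\ell_0$ is the least length occurring in $\Perm(D)$. It was conjectured
in \cite{BCT} that $\Perm(D)$ is rank-symmetric, or equivalently, that $P_D(t)$
is palindromic. Fan and Guo \cite{FG} obtained a stronger conclusion.

\begin{theo}[\mdseries{Fan--Guo \cite[Theorem 1.3]{FG}}]\label{main}
For every odd diagram $D$, the polynomial $P_D(t)$ is a product of polynomials
of the form $1+t+\cdots+t^m$.
\end{theo}

The only earlier proof known to us is the one in \cite{FG}. It uses the minimum
and the maximum of the class to cut it into blocks, and matches consecutive
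blocks by covering relations. To repeat this step, it then shows that every
block is again a Bruhat interval. The argument rests on Theorem \ref{interval},
on three further results of \cite{BCT} about legal moves (transpositions that
preserve the odd diagram) and parity, and on the tableau criterion for the
Bruhat order.

In this paper, we give a proof that needs none of these ingredients and quotes
no other result. We pass to inverse permutations and allow arbitrary distinct
integers as letters, so that the induction step is the deletion of the first
letter. The main observation is that the parity condition cannot distinguish
two letters of equal parity unless some letter of the other parity lies between
them in value. This makes a full symmetric group $S_m$ act on the class, and
on each orbit the length is that of $S_m$ plus a constant. The factor
$1+t+\cdots+t^{m-1}$ then appears for the same reason as it does in the length
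generating function of $S_m$.

\medskip
\noindent
{\bf Remark.} We keep from \cite{FG} the plan of splitting off one factor at a
time, according to the position of the smallest value not yet placed. A
recursion of this kind was used earlier by Gasharov \cite{Gas} for smooth
Schubert varieties. The transpositions in our group action are legal moves, and
parts (1) and (2) of Lemma \ref{key} reprove \cite[Theorem 4.8]{BCT}. Our set
$A(p)$ is a variant of the sets of admissible positions with which the extreme
elements of a class are built in \cite[Section 6]{BCT}.

\medskip
The paper is organized as follows. Section \ref{Pre} restates the problem in
terms of words. In Section \ref{Act} we construct the group action, and in
Section \ref{Pf} we deduce Theorem \ref{main}, with explicit factors. Section
\ref{Rem} contains two consequences, the second being the conjecture of
\cite{FG} on Kazhdan--Lusztig polynomials.

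\section{Preliminaries}\label{Pre}

In this section, we extend the notion of an odd diagram class to words.

By a word we mean a sequence $p=p_1p_2\cdots p_n$ of distinct integers, called
its letters. Let $\inv(p)$ be the number of pairs $k<l$ with $p_k>p_l$. Write
$x\prec y$ when $y-x$ is positive and odd, and put
\[
D_k(p)=\{p_l\colon l>k,\ p_l\prec p_k\},\qquad 1\leq k\leq n.
\]
The class $C(p)$ consists of the rearrangements $q$ of $p$ such that
$D_k(q)=D_k(p)$ for all $k$. Set
\[
F_p(t)=\sum_{q\in C(p)}t^{\inv(q)},
\]
so that $F_p(t)=1$ for the empty word.

If $p$ is the one-line notation of $w^{-1}$, then
$D_k(p)=\{i\colon (i,k)\in D_o(w)\}$ and $\inv(p)=\ell(w)$. Therefore
\begin{equation}\label{dict}
F_{w^{-1}}(t)=t^{\ell_0}P_D(t)\qquad\text{for every } w\in\Perm(D).
\end{equation}

For a nonempty word $p$, let $p'=p_2\cdots p_n$. Every rearrangement $q'$ of
$p'$ satisfies $D_1(p_1q')=D_1(p)$ and $D_{k+1}(p_1q')=D_k(q')$. Hence
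\begin{equation}\label{del}
p_1q'\in C(p)\quad\Longleftrightarrow\quad q'\in C(p').
\end{equation}

\section{A group action on a class}\label{Act}

Fix a nonempty word $p$. List its letters in increasing order, and cut the list
wherever the parity changes. We call the pieces runs. For instance, the letters
of $32157$ have the runs $1\,|\,2\,|\,357$. We have $x\prec y$ exactly when the
run of $x$ comes before the run of $y$ and has the opposite parity. Thus
\begin{equation}\label{run}
\text{whether $x\prec y$ depends only on the runs containing $x$ and $y$.}
\end{equation}

Let $R$ be the run containing $p_1$, and define
\[
A=A(p)=R\setminus\big(D_1(p)\cup\cdots\cup D_n(p)\big).
\]
Let $S_A$ be the group of permutations of the letters that fix every letter
outside $A$. It acts on the rearrangements of $p$ by
$\sigma q=\sigma(q_1)\cdots\sigma(q_n)$.

\begin{lem}\label{key}
Let $q\in C(p)$. Then
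\begin{itemize}
\item[(1)] $q_1\in A$;
\item[(2)] $\sigma q\in C(p)$ for every $\sigma\in S_A$;
\item[(3)] in $q$, each letter of $R\setminus A$ is to the right of all
letters of $A$.
\end{itemize}
\end{lem}

\pf (1) The letter $q_1$ lies in none of the sets $D_k(q)=D_k(p)$, so it is
enough to show that $q_1\in R$. Suppose that $p_1$ and $q_1$ lie in different
runs. Call the smaller one $x$ and the larger one $y$, and let $z$ be the
largest letter in the run just before that of $y$. Then $z\prec y$, whereas
$z\not\prec x$ because $z\geq x$. So $z$ belongs to exactly one of $D_1(p)$ and
$D_1(q)$, a contradiction.

(2) Since $\sigma$ keeps every letter in its run, \eqref{run} gives
$D_k(\sigma q)=\sigma(D_k(q))$. The set $D_k(q)=D_k(p)$ is disjoint from $A$,
and so it is fixed by $\sigma$.

(3) A letter $x\in R\setminus A$ lies in some $D_k(q)$, which means that $x$ is
to the right of $q_k$ and $x\prec q_k$. By \eqref{run}, any letter of $R$ to the
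right of $x$ has the same two properties. Such a letter lies in $D_k(q)$, and
hence not in $A$.
\qed

\medskip
For example, if $p=32157$, then $A=R=\{3,5,7\}$. The class $C(p)$ is the union
of the three orbits
\[
{*}\,2\,1\,{*}\,{*},\qquad {*}\,2\,{*}\,1\,{*},\qquad {*}\,2\,{*}\,{*}\,1,
\]
where the stars are filled with $3,5,7$ in any order. If $p=1563$, then
$R=\{1,3,5\}$, but $A=\{1,5\}$ because $D_3(p)=\{3\}$. Here
$C(p)=\{1563,\,5163\}$ is a single orbit.

\section{Proof of Theorem \ref{main}}\label{Pf}

Counting inversions orbit by orbit gives the following recursion.

\begin{lem}\label{rec}
Let $p$ be a nonempty word, and let $m=\#A(p)$. For some integer $d$, we have
\[
F_p(t)=t^{d}\,(1+t+\cdots+t^{m-1})\,F_{p'}(t).
\]
\end{lem}

\pf Write $A=\{a_1<\cdots<a_m\}$. By Lemma \ref{key}(2), $C(p)$ is a union of
$S_A$-orbits. Within one orbit, the letters outside $A$ stay in place, and the
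letters of $A$ fill the other places in all $m!$ orders. The first place is one
of these, by Lemma \ref{key}(1).

A letter outside $R$ is either smaller than all letters of $A$ or larger than
all of them. A letter of $R\setminus A$ is to the right of all of them, by
Lemma \ref{key}(3). So the number $c$ of inversions that involve a letter
outside $A$ is constant on the orbit. An ordering of $A$ that starts with $a_i$
has $i-1$ inversions involving $a_i$, and its other $m-1$ letters come in an
arbitrary order. Hence the words of the orbit that start with $a_i$ contribute
\[
t^{i-1}\cdot t^{c}\sum_{\pi\in S_{m-1}}t^{\ell(\pi)}
\]
to $F_p(t)$, where the sum is $1$ if $m=1$. Adding over all orbits, we obtain a
polynomial $G(t)$, independent of $i$, such that
\begin{equation}\label{fib}
\sum_{q\in C(p),\ q_1=a_i}t^{\inv(q)}=t^{i-1}G(t),\qquad 1\leq i\leq m.
\end{equation}
Thus $F_p(t)=(1+t+\cdots+t^{m-1})G(t)$. Now take $i$ with $a_i=p_1$. By
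\eqref{del}, the left side of \eqref{fib} is then $t^eF_{p'}(t)$, where $e$ is
the number of letters smaller than $p_1$. So $G(t)=t^{e-i+1}F_{p'}(t)$.
\qed

\medskip
To prove Theorem \ref{main}, choose any $w\in\Perm(D)$, write
$w^{-1}=p_1\cdots p_n$, and set
\[
m_k=\#A(p_kp_{k+1}\cdots p_n),\qquad 1\leq k\leq n.
\]
By \eqref{dict} and $n$ applications of Lemma \ref{rec}, the identity
\begin{equation}\label{prod}
P_D(t)=\prod_{k=1}^n\,(1+t+\cdots+t^{m_k-1})
\end{equation}
holds up to a power of $t$. Both sides are polynomials with nonzero constant
term, so it holds exactly. This proves Theorem \ref{main}.
\qed

\medskip
For example, $w=5431627$ has inverse $4632157$, whose suffixes give the sets
\[
\{4\},\quad \{6\},\quad \{3,5,7\},\quad \{2\},\quad \{1,5,7\},\quad
\{5,7\},\quad \{7\}.
\]
The class of $w$ therefore has Poincar\'e polynomial
\[
(1+t+t^2)^2(1+t)=1+3t+5t^2+5t^3+3t^4+t^5,
\]
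in agreement with its Hasse diagram, which is drawn in \cite[Section 3.2]{FG}.

\section{Concluding remarks}\label{Rem}

Formula \eqref{prod} is valid for every choice of $w$ in the class, and we close
with two consequences of this freedom. From now on we use Theorem
\ref{interval} and write $\Perm(D)=[u,v]$. Let $T$ be the set of transpositions
in $S_n$.

\subsection{The number of legal moves}

All members of a class admit the same number of legal moves.

\begin{prop}\label{reg}
For every $w\in[u,v]$, we have
\[
\#\{r\in T\colon rw\in[u,v]\}=\ell(v)-\ell(u).
\]
\end{prop}

\pf Let $p=w^{-1}$ and $k<l$. The inverse of $(k\ l)\,w$ is the word $q$
obtained from $p$ by interchanging $p_k$ and $p_l$. By repeated use of
\eqref{del}, $q$ lies in $C(p)$ if and only if $q_k\cdots q_n$ lies in
$C(p_k\cdots p_n)$. By parts (1) and (2) of Lemma \ref{key}, this happens if and
only if $p_l\in A(p_k\cdots p_n)$. So there are $m_k-1$ choices of $l$ for each
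$k$. By \eqref{prod}, the total $\sum_k(m_k-1)$ is the degree of $P_D(t)$, which
is $\ell(v)-\ell(u)$.
\qed

\subsection{Kazhdan--Lusztig polynomials}

We refer to \cite[Chapter 5]{BB} for background on Kazhdan--Lusztig polynomials.
The next statement was checked for $n\leq 10$, and conjectured in general, by
Fan and Guo \cite[Section 5.2]{FG}.

\begin{coro}
Every odd diagram class $[u,v]$ has Kazhdan--Lusztig polynomial $1$.
\end{coro}

\pf This follows from Proposition \ref{reg} by a standard argument. Deodhar's
inequality, see Dyer \cite{Dyer}, says that
\[
\#\{r\in T\colon x\leq ry\leq z\}\geq\ell(z)-\ell(x)
\qquad\text{whenever } x\leq y\leq z.
\]
For $w\in[u,v]$, the triples $(u,w,w)$ and $(w,w,v)$ give
\begin{align*}
\#\{r\in T\colon u\leq rw<w\}&\geq\ell(w)-\ell(u),\\
\#\{r\in T\colon w<rw\leq v\}&\geq\ell(v)-\ell(w).
\end{align*}
By Proposition \ref{reg}, the left sides add up to $\ell(v)-\ell(u)$, so both
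inequalities are equalities. By the Carrell--Peterson criterion
\cite[Theorem C]{Car}, the Kazhdan--Lusztig polynomial of $[u,v]$ is $1$ if and
only if the second one is an equality for all $w\in[u,v]$.
\qed

\end{document}
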